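\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\g}{\mathfrak g}
\newcommand{\bS}{\bar S}
\newcommand{\W}{\mathcal W}
\newcommand{\bW}{\overline{\mathcal W}}
\newcommand{\PP}{\mathbf P}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title{Reductive subgroups of classical groups containing regular tori,
and reducible representations with multiplicity 1 weights}
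\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all rational modules with one-dimensional weight spaces for an arbitrary connected reductive group in odd characteristic, with no assumption of complete reducibility. They are the representations with dimensions at most $1$ of an explicit quiver with relations, and they occur in continuous families. We deduce a description of the connected reductive subgroups of classical groups that contain a regular torus. This removes the maximality and irreducibility hypotheses from a theorem of Testerman and Zalesski.
\end{abstract}

\section{Introduction}

Let $H$ be a simple algebraic group over an algebraically closed field $F$ of characteristic $p>0$. A torus of $H$ is \emph{regular} if its centralizer is a maximal torus. Testerman and Zalesski \cite{TZ} determined the maximal closed connected subgroups of $H$ that contain a regular torus. For classical $H$ their solution rests on a list of irreducible modules. They assume maximality because indecomposable modules enter without it, and they regard the resulting question as intractable already in type $A_m$. That question is our subject.

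\medskip
\noindent\emph{Problem} 1. Determine, up to conjugacy, all closed connected reductive subgroups $G$ of $H$ that contain a regular torus of $H$.
\medskip

We treat classical groups $H$, and \emph{we assume throughout that $p\ne2$}. Characteristic $2$ and exceptional groups $H$ are not covered. Call a module \emph{thin} if all its weights have multiplicity $1$. The link with representation theory is the following.

\begin{propo}[{\cite[Proposition 1.1]{TZ}}]\label{reg}
Let $H$ be classical with natural module $M$. A connected reductive subgroup $G$ contains a regular torus of $H$ if and only if either $M$ is a thin $G$-module, or $H$ has type $D_m$, the zero weight of $G$ on $M$ has multiplicity $2$, and all other weights have multiplicity $1$.
\end{propo}

To state our results we need some terminology. For a simply connected simple group, we call the $p$-restricted irreducible thin modules \emph{digits}. They were found by Seitz \cite[6.1]{Se} and Suprunenko and Zalesski \cite{SZ}; see \cite[Table 1]{TZ}. For types $A$ and $C$ they are in Table~\ref{t1}. There $V$ is the natural module, $\Lambda^j=\Lambda^jV$, and $\bS^a$ is the part of degree $a$ of $F[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$, where
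$$0\le a\le\ell:=n(p-1).$$
The Weil modules $W^+$ and $W^-$ have highest weights $\frac{p-1}2\om_n$ and $\om_{n-1}+\frac{p-3}2\om_n$. For the other types, the non-trivial digits are the minuscule modules, $L(\om_1)$ for $B_n$ and $G_2$, and, if $p=3$, $L(\om_4)$ for $F_4$ and $L(\om_2)$ for $G_2$. We regard $B_2$ as $C_2$.

\begin{table}[h]
$$\begin{array}{|l|l|l|}\hline
&\SL_n,\ n\ge2&\Sp_{2n},\ n\ge2\\ \hline
\text{digits}&\bS^a\ (0\le a\le\ell),\ \ \Lambda^j\ (2\le j\le n-2)&F,\ V,\ W^\pm;\ \ L(\om_n)\text{ if }n\le3\\ \hline
\text{carries}&a\to a-p\ (+),\quad a\to a+p\ (-)&W^\pm\to W^\mp\\ \hline
\text{ordinary steps}&a\to a+1\ (+),\quad a\to a-1\ (-)&W^\pm\to W^\mp\\ \hline
\text{special steps}&\Lambda^j\to\Lambda^{j+1}\ (+),\quad\Lambda^{j+1}\to\Lambda^j\ (-)&F\rightleftarrows V;\\
&\text{for }1\le j\le n-2&V\rightleftarrows L(\om_2)\text{ if }n=2,\ p>3\\ \hline
\end{array}$$
\caption{Digits and moves. The symbol $a\to b$ means $\bS^a\to\bS^b$, with $a,b\in[0,\ell]$.}\label{t1}
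\end{table}

The table also defines \emph{moves} between digits, called \emph{carries} and \emph{steps}. There are no moves in the other types. For $\SL_n$ with $n\ge3$ each move has the sign shown, and the only coincidence among the $\bS^a$ is $\bS^0\cong\bS^\ell\cong F$. For $\SL_2$ we have $\bS^a\cong\bS^{\ell-a}$, and we identify moves that correspond under $a\mapsto\ell-a$. Moves for $\SL_2$ and $\Sp_{2n}$ have no sign.

Two successive moves are \emph{aligned} if neither is a special step and, for $n\geq3$ in type $A$, one does not arrive at $F$ as $\bS^0$ and leave it as $\bS^\ell$, or conversely. So aligned moves in type $A$ form a path in $[0,\ell]$. An aligned step and carry are \emph{interchangeable} if they can be performed in the opposite order without leaving $[0,\ell]$. In type $C$ they are always interchangeable.

Let $G$ be connected reductive. Passing to a central cover, we may assume that $G=T_0\times K_1\times\dots\times K_r$, with $T_0$ a torus and each $K_j$ simple and simply connected.

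\begin{defi}
The quiver $\Gamma(G)$ has as vertices the irreducible modules $\chi\otimes\bigotimes_{j,k}D_{j,k}^{[k]}$. Here $\chi$ is a character of $T_0$, the $D_{j,k}$ are digits for $K_j$, almost all trivial, and $[k]$ is the $k$-th Frobenius twist. An \emph{arrow of level $k$} for $K_j$ applies a carry to $D_{j,k}$ and a step, of the same sign if there are signs, to $D_{j,k+1}$.

A \emph{diagram} $(S,c)$ is a finite set $S$ of vertices with a scalar $c$ on each arrow between members of $S$. Diagrams are \emph{equivalent} if they are isomorphic as representations of $\Gamma(G)$, that is, if they differ by rescaling at the vertices. The \emph{value} of a path is the product of its scalars, or $0$ if it leaves $S$. A diagram is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(R1)] Every oriented cycle has value $0$.
\item[(R2)] If two successive arrows belong to different factors, or their levels differ by at least $2$, then reversing their order does not change the value.
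\item[(R3)] Two successive arrows for $K_j$ of levels $k$ and $k+1$, in either order, apply a step and a carry to the digit in position $k+1$. If these moves are not aligned, the value is $0$. If they are interchangeable, reversing the order of the arrows does not change the value.
\item[(R4)] Let two successive arrows for a factor $\SL_n$, $n\ge3$, have the same level and sign, and aligned carries. If their steps are not aligned, the value is $0$.
\end{enumerate}
\end{defi}

\begin{theo}\label{main}
Let $G$ be connected reductive and $p\ne2$. The isomorphism classes of thin $G$-modules correspond bijectively to the equivalence classes of admissible diagrams $(S,c)$ for which $\bigoplus_{L\in S}L$ is thin. The composition factors of the module are the members of $S$. Its submodules correspond to the subsets of $S$ that are closed under the arrows with $c\neq0$.
\end{theo}

\begin{corol}\label{cr}
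There is a thin module with composition factors $S$ that is not completely reducible if and only if $\bigoplus_{L\in S}L$ is thin and an arrow joins two members of $S$. If $G$ has no simple factor of type $A$ or $C$, then all thin modules are completely reducible.
\end{corol}

The scalars cannot in general be normalized away. Let $G=\SL_2$, and let $S$ consist of the modules $\bigotimes_{i\in I}L(2p-2)^{[2i]}$ with $I\subseteq\{0,\dots,r-1\}$. These are the vertices of an $r$-cube. Put non-zero scalars on exactly those arrows which start at a set $I$ of even size. Every such diagram is admissible. We obtain a family, with $r2^{r-1}-2^r+1$ parameters, of pairwise non-conjugate subgroups of type $A_1$ in $\SL_{(2p-1)^r}$, each containing a regular torus.

One further construction is needed for $H$ of type $D_m$. Let $Y=Y_1\perp\dots\perp Y_s$, $s\ge0$, where the $Y_i$ are pairwise non-isomorphic and each is a module $L(2p-2)^{[k]}$ for some factor $\SL_2$ of $G$. Then $H^1(G,Y)=F^s$. A class $c\in(F^\times)^s$ maps $G$ into $Y\rtimes\SO(Y)\subset\SO(F\oplus Y\oplus F)$. Denote the resulting orthogonal module by $M(Y,c)$.

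\begin{theo}\label{class}
Let $p\ne2$ and let $H$ be $\SL(M)$, $\Sp(M)$ or $\SO(M)$. A connected reductive subgroup $G$ contains a regular torus of $H$ if and only if the $G$-module $M$ is one of the following, where {\rm(2)--(4)} occur only for $H$ of type $D_m$:
\begin{enumerate}
\item[\rm(1)] a thin module, as described in Theorem~{\rm\ref{main}};
\item[\rm(2)] $L\perp M'$, where $L$ is a Frobenius twist of a module in {\rm\cite[Table 3]{TZ}} for one simple factor of $G$;
\item[\rm(3)] $M(Y,c)\perp M'$;
\item[\rm(4)] the module of an admissible diagram (Corollary~{\rm\ref{local}}) whose vertices are thin and have pairwise disjoint weights, except that two of them share just the zero weight and are joined by no path of non-zero value.
\end{enumerate}
In {\rm(2)} and {\rm(3)}, $M'$ is thin and has no weight in common with the first summand. The modules $M(Y,c)$ and $M(Y,c')$ are isomorphic exactly when $c$ and $c'$ differ by a scalar and by signs of coordinates. Two homomorphisms $G\to H$ are conjugate under the full isometry group (under $H$, if $H=\SL(M)$) if and only if the modules are isomorphic.
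\end{theo}

For symplectic and orthogonal $H$ one selects from this list the modules that carry the required form. This is a question of linear algebra about an explicit module; we do not express it as a condition on $c$. If $G$ is semisimple and all its irreducible modules are self-dual, then the modules in (1) and (4) that carry a form are completely reducible, and the types of their summands are given in \cite[\S5]{TZ}.

We now comment on earlier work. The sequels to \cite{Se,SZ,TZ} known to us all concern irreducible modules. They treat small weight multiplicities in large rank \cite{BOS}, almost cyclic elements \cite{TZ2}, and multiplicity $2$ in characteristic $0$ \cite{Za}. For the difficulties caused by subgroups that are not completely reducible, see the survey \cite{LST}. The best known reducible thin modules are the symmetric powers of $V$. Doty \cite{Do} described their submodules by patterns of carries, and our terminology follows his. For $\SL_2$ the quiver $\Gamma$ is the Ext-quiver found by Cline \cite{Cl}, and Miemietz and Turner \cite{MT} described all blocks of ${\rm GL}_2$.

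The role of types $A$ and $C$ parallels their role for bounded weight modules in characteristic $0$ \cite{BBL}, an analogy pointed out in \cite{TZ}. Our use of the Weyl algebra to obtain a quiver has its model in the work of Grantcharov and Serganova \cite{GS1,GS2} on those modules. The quadratic relations in Section~\ref{sec:weyl} are the familiar ones for minimal representations, and the splitting there is a form of the Azumaya property of the Weyl algebra.

Section~\ref{sec:edges} finds the non-split thin extensions for the Frobenius kernel $G_1$. Section~\ref{sec:weyl} derives from this a version of Steinberg's tensor product theorem, in which the multiplicity spaces of the digits are linked by maps $V\otimes M\to M'$. These maps are computed in Section~\ref{sec:hom}. Theorems~\ref{main} and~\ref{class} are proved in Sections~\ref{sec:thin} and~\ref{sec:forms}.

\medskip
\noindent{\bf Notation.} Modules are rational and finite-dimensional, except for the modules $\PP$, $F[x]$ and $F[\partial]\delta$ in Section~\ref{sec:weyl}. We write $T$ for a maximal torus of $G$, $\g$ for the Lie algebra, and $e_\alpha$ for a root vector. Weights are labelled as in Bourbaki. Standard facts on $G_1$, $G_1T$ and tilting modules are in \cite{Ja}. In types $A$ and $C$, a digit is \emph{special} if it is neither an $\bS^a$ nor a Weil module. In the other types all digits are special.

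\section{Initial reductions}

Until the end of Section~\ref{sec:hom}, $G$ is simple and simply connected. Premet \cite{Pr} proved that, for $p>2$ and $G\ne G_2$, a restricted irreducible module has the same set of weights as the corresponding Weyl module. We use the following consequence.
\begin{enumerate}
\item[(P)] Two restricted irreducible modules whose highest weights are congruent modulo the root lattice have a common weight.
\end{enumerate}

Let $M$ be a module, over any algebra, with no repeated composition factor. Write $X\succeq X'$ if every submodule that has the factor $X$ also has the factor $X'$. The factors between $X$ and $X'$ form a subquotient, the \emph{interval} $[X,X']$. Separating the factors by orthogonal idempotents, one sees that an element which kills all intervals kills $M$. Hence
\begin{equation}\label{int}
M\text{ is a subquotient of a direct sum of copies of its intervals.}
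\end{equation}
An interval of length $2$ is an \emph{edge} $X\to X'$. It is a non-split extension with submodule $X'$.

A \emph{constituent} of a thin $G_1T$-module is a composition factor $D\otimes p\nu$. Here $D$ is a digit, and we call $\nu$ the \emph{centre}. Submodules are sums of weight spaces, so we may identify a constituent with its set of weights. In an edge $X\to X'$, some $e_\alpha$ maps a weight vector $v$ of weight $\gamma\in X$ to a non-zero vector $v'$ of weight $\gamma'=\gamma+\alpha\in X'$. We say that $e_\alpha$ \emph{crosses} the edge at $\gamma$.

\begin{lemma}\label{zero}
Let $M$ be a thin $G_1T$-module. Let $J\subset U(\g)$ be stable under $T$ and $\g$, and generated as a $\g$-module by its zero weight space. If $J$ kills all constituents of $M$, then it kills $M$.
\end{lemma}

\begin{proof}
An element of weight $0$ acts on each weight space of $M$ by a scalar, which can be computed in a constituent. So the zero weight space of $J$ lies in the annihilator of $M$, which is an ideal.
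\end{proof}

\begin{lemma}\label{small}
Let $D=\Lambda^j$, $0\le j<n$, for $\SL_n$ with $n\ge3$, or let $D$ be a special digit for $\Sp_{2n}$.
\begin{enumerate}
\item[\rm(1)] A non-zero $G_1T$-homomorphism from $V\otimes D\otimes p\nu$ to a thin module has irreducible image.
\item[\rm(2)] For a digit $D'$, the $G$-module $\Hom_{G_1}(V\otimes D,D')$ is $F$ if there is a step $D\to D'$ (of sign $+$, for $\SL_n$), and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
All composition factors of $V\otimes D$ are restricted. So (1) follows from (P), and in (2) we may replace $G_1$ by $G$. The case $D=F$ is clear. For $D=V$ we have $V\otimes V=S^2V\oplus\Lambda^2V$. In type $C$ the first summand is irreducible and not thin. The second is $F\oplus L(\om_2)$ if $p\nmid n$, and has head $F$ otherwise. This settles $D=V$ in both types.

In the remaining cases $V\otimes D$ is a tilting module with two Weyl factors. Their highest weights are $\om_1+\om_j$ and $\om_{j+1}$ if $D=\Lambda^j$ (read $\om_n$ as $0$), and $\om_1+\om_n$ and $\om_{n-1}$ if $D=L(\om_n)$. The irreducible module of the higher weight is a quotient only if its Weyl module is irreducible, and then it is not thin. The lower weight gives the step to $\Lambda^{j+1}$, or the step to $V$ for $\Sp_4$. For $\Sp_6$ we have $p>3$, and $L(\om_2)$ is not a digit.
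\end{proof}

\section{Thin extensions for the Frobenius kernel}\label{sec:edges}

First let $G=\SL_n$, and consider a $G_1T$-module whose weights lie in one coset of the root lattice. Lift the weights to vectors of $\mathbb Z^n$ with a common coordinate sum. Then $\mathfrak{gl}_n$ acts, with $e_{ii}$ acting as $\gamma_i$ on the weight $\gamma$.

A constituent consists of the lifted weights in a \emph{box} $b_i\le\gamma_i\le b_i+w$. For $\bS^a$ we take $w=p-1$, and then $a=\sum(\gamma_i-b_i)$. For a special digit we take $w=1$. The $b_i$ have a common residue $t$ modulo $p$, the \emph{shift}. For $n\ge3$ the box is unique, except that a one-dimensional constituent has two: one with $a=0$ and shift $t$, and one with $a=\ell$ and shift $t+1$. Within a constituent, $e_{ij}$ is non-zero on the weight $\gamma$ whenever $\gamma+\ep_i-\ep_j$ lies in the box.

\begin{propo}\label{edgeA}
Let $X\to X'$ be an edge of a thin $G_1T$-module for $\SL_n$. The boxes can be chosen so that $w=w'=p-1$ and $b'=b\pm p\ep_i$ for some $i$. Thus the edge is a carry $a\to a\mp p$, and it preserves the shift.
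\end{propo}

\begin{proof}
We may assume that the module has length $2$ and that $e_{12}$ crosses at $\gamma$. If $n=2$, then $\gamma$ is the highest weight of $X$ and $\gamma'$ is the lowest weight of $X'$. So the digits $L(m)$ and $L(m')$ satisfy $m+m'\equiv-2\pmod p$. As $e_{12}^p=0$, we get $m+m'=p-2$, as required.

Let $n\ge3$. Put $d_i=\gamma_i-b_i$ and $u_i=w-d_i$, and define $d_i',u_i'$ in the same way from $\gamma'$ and $X'$. With $s=t'-t$ we have
$$d_i'\equiv d_i-s+\delta_{i1}-\delta_{i2}\pmod p.$$
Below, $k$ and $m$ are distinct indices $\ge3$. If $e_\beta$ commutes with $e_{12}$, then
\begin{enumerate}
\item[(a)] $\gamma'+\beta\in X'$ implies $\gamma+\beta\in X\cup X'$;
\item[(b)] $\gamma-\beta\in X$ implies $\gamma'-\beta\in X\cup X'$.
\end{enumerate}
Since $\gamma'\notin X$ and $\gamma\notin X'$, we have $u_1d_2=d_1'u_2'=0$. Taking $\beta=\pm(\ep_k-\ep_m)$ in (a) and (b) then gives
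\begin{equation}\label{E}
u_kd_m>0\iff u_k'd_m'>0.
\end{equation}
The graph automorphism, followed by the transposition of $1$ and $2$, exchanges $(u_1,d_1')$ with $(d_2,u_2')$. So there are two cases.

\smallskip
\noindent{\bf Case 1: $u_1=d_1'=0$.} Here $s\equiv w+1$. With $\beta=\ep_1-\ep_k$, rules (a) and (b) give
\begin{equation}\label{ab}
d_k'>0\ \Rightarrow\ u_2'>0,\qquad u_k>0\ \Rightarrow\ d_2>0.
\end{equation}

Suppose $w=1$. At least two of the $d_i$ vanish, so \eqref{ab} gives $d_2=1$, and then $d_k=d_m=0$ for some $k,m$. Thus $d_k'=d_m'=p-2>0$, and \eqref{E} gives $w'=p-2$. So $p=3$ and $w'=1$. The congruences now give $d_i'=1$ for all $i\ge2$. This is impossible, because $\Lambda^{n-1}$ is not special.

Hence $w=p-1$, $s=0$ and $d_k'=d_k$. Suppose $w'=1$. At least two of the $d_i'$ equal $1$, so \eqref{ab} gives $d_2'=0$, and then $d_k'=d_m'=1$ for some $k,m$. Now $u_kd_m>0=u_k'$, contrary to \eqref{E}.

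Hence $w'=p-1$. If $d_2=0$ then $u_2'=0$, and \eqref{ab} gives $d_3=u_3=0$, which is absurd. So $d_2'=d_2-1$ and $b'=b+p\ep_1$.

\smallskip
\noindent{\bf Case 2: $u_1=u_2'=0$ and $d_2,d_1'>0$.} By (a) with $\beta=\ep_1-\ep_k$, if $u_1'>0$ then all $d_k'=0$. By (b) with $\beta=\ep_k-\ep_2$, if $u_2>0$ then all $d_k=0$. Moreover $d_1'\equiv w-s+1$ and $w'\equiv d_2-s-1$.

If $u_1'=u_2=0$, these congruences give $p=2$. If $u_1',u_2>0$, then $w=w'=p-1$ and $s=0$, so $d_1'=0$, a contradiction. If $u_1'>0=u_2$, then $w'=p-1$ and $d_k\equiv s\equiv w$, so all $u_i$ vanish. If $u_2>0=u_1'$, then $w=p-1$ and $d_k'\equiv-s\equiv w'$, so all $u_i'$ vanish. In the last two cases $X$ or $X'$ is one-dimensional. Its other box puts us in Case~1, up to the symmetry above.
\end{proof}

Since $p$ is odd, we note that
\begin{equation}\label{nosmall}
\text{for $n\ge3$, no carry joins two of the digits }F,\ V,\ V^*.
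\end{equation}

\begin{propo}\label{edgeC}
In types $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6$ and $E_7$, a thin $G_1T$-module has no edges. In type $C_n$, every edge joins two constituents with digits $W^+$ and $W^-$. In types $E_8$, $F_4$ and $G_2$, every non-zero thin $G$-module is irreducible.
\end{propo}

\begin{proof}
In the last three types every digit has the weight $0$, hence so does every irreducible thin module. This gives the last assertion. In the other types consider an edge $X\to X'$, with digits $D,D'$ and centres $\nu,\nu'$. By (P), $\nu\ne\nu'$.

We claim that a long root vector crosses. This needs proof only in types $B$ and $C$. Let $K$ be the subsystem subgroup of long roots, of type $D_n$ or $A_1^n$, and let $\mathfrak m$ be the span of the short root vectors. If no long root vector crosses, then the components of the short root vectors from $X$ to $X'$ give a non-zero $K_1T$-homomorphism $\mathfrak m\otimes X\to X'$. The weights of $\mathfrak m\otimes D$ and of $D'$ have pairing at most $p-1$ with the coroots of $K$. So the $K$-composition factors of these two modules are restricted, and $\nu=\nu'$. This contradiction proves the claim.

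In types $B$, $D$ and $E$, the long root $\alpha$ that crosses lies in a subsystem $A_2$ of long roots, with base $\alpha,\beta$. The weight spaces in $\gamma+\mathbb Z\alpha+\mathbb Z\beta$ form a thin, non-semisimple module for the corresponding group $(\SL_3)_1T$. Its digits are among $F,V,V^*$. This contradicts Proposition~\ref{edgeA} and \eqref{nosmall}.

In type $C$ we may take $\alpha=2\ep_1$ and $\nu=0$. Put $h=(p-1)/2$. The weights of $W^+\oplus W^-$ are the integer vectors with coordinates in $[-h,h]$; those of the special digits have coordinates in $[-1,1]$. Hence $\nu'=\ep_1$, so $D\ne D'$, and $\gamma_1\in\{h-1,h\}$. Passing to the dual module if necessary, we may assume $\gamma_1=h-1$. Then $\gamma'-p\ep_1$ has first coordinate $-h$, and so $e_\alpha v'\neq0$.

For each $k\ne1$, the vector $e_\alpha$ is a multiple of $[e_{\ep_1+\ep_k},e_{\ep_1-\ep_k}]$. So $e_\beta v'\ne0$ for one of the roots $\beta=\ep_1\pm\ep_k$. As $e_\beta$ commutes with $e_\alpha$, the weight $\gamma+\beta$ occurs. Its first coordinate is $h$, so it is a weight of $D$. If $p\ge5$, it follows that neither $D$ nor $D'$ is special.

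If $p=3$, the special digits are $F$ and, for $n\ge3$, $V$. The weights $\gamma+\ep_1\pm\ep_k$ just found exclude both for $D$, and $D'\ne F$. If $D'=V$ and $n\ge3$, then $\gamma=0$ and $v$ lies in the image of $e_{\ep_2+\ep_3}$. This operator commutes with $e_\alpha$, so $\gamma'-\ep_2-\ep_3$ is a weight. But it lies in neither $X$ nor $X'$.
\end{proof}

\section{The Weyl algebra and a tensor product theorem}\label{sec:weyl}

\noindent{\bf Type $A$.} Let $\W$ be the Weyl algebra on $x_i\in V$ and $\partial_i\in V^*$, graded with $\deg x_i=1$ and $\deg\partial_i=-1$. The elements $\xi_i=x_i^p$ and $\eta_i=\partial_i^p$ are central. Put
$$Z=F[\xi,\eta]/(\xi_i\eta_j:\text{all }i,j),\qquad \bW=\W/(\xi_i\eta_j:\text{all }i,j).$$
Consider the $\W$-modules $F[x]$ and $F[\partial]\delta$, where $x_i\delta=0$, and $\delta$ has degree $\ell$ and weight $\det^{p-1}$. Both map onto $\bigoplus_a\bS^a$, the second by $\delta\mapsto(x_1\cdots x_n)^{p-1}$. Let $\PP$ be their fibre product. It is a graded ${\rm GL}_n$-equivariant $\bW$-module on which $e_{ij}$ acts as $x_i\partial_j$. It has a $Z$-basis of weight vectors $w_z$, $z\in[0,p-1]^n$, lifting the monomials $x^z$, and
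\begin{equation}\label{act}
x_iw_z=\begin{cases}w_{z+\ep_i}&(z_i<p-1),\\ \xi_iw_{z-(p-1)\ep_i}&(z_i=p-1),\end{cases}\qquad
\partial_iw_z=\begin{cases}z_iw_{z-\ep_i}&(z_i>0),\\ -\eta_iw_{z+(p-1)\ep_i}&(z_i=0).\end{cases}
\end{equation}

The map $\bW\to\End_Z(\PP)$ is a graded map between free $Z$-modules of rank $p^{2n}$, and it is bijective modulo $(\xi,\eta)$. Its determinant lies in $Z_0=F$, so it is bijective. Thus
\begin{equation}\label{mat}
\bW_d\cong\bigoplus_{0\le a,b\le\ell}\Hom(\bS^a,\bS^b)\otimes Z_{a+d-b}.
\end{equation}
In particular, the indecomposable projective $\bW_0$-modules are the graded pieces $\PP_a$, $0\le a\le\ell$, and these are thin. By Morita theory, a $\bW_0$-module $M$ is equivalent to the spaces $N_a=\Hom(\PP_a,M)$ with the maps $\xi_i:N_a\to N_{a-p}$ and $\eta_i:N_a\to N_{a+p}$. These maps commute, and $\xi_i\eta_j=\eta_j\xi_i=0$. We call such data a \emph{linear system}.

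\begin{lemma}\label{jos}
Suppose that all constituents of a thin $G_1T$-module $M$ have boxes with $w=p-1$ and the same shift $t$. Then $M$ is a $\bW_0$-module, with $x_i\partial_j$ acting as $a_{ij}=e_{ij}-t\delta_{ij}$.
\end{lemma}

\begin{proof}
The associated graded algebra of $\W_0$ is the coordinate ring of the matrices of rank at most $1$, which is defined by $2\times2$ minors. So $\W_0$ is the quotient of $U(\mathfrak{gl}_n)$ by the elements
\begin{equation}\label{J}
J_{ijkm}=a_{ij}a_{km}-\delta_{jk}a_{im}-a_{im}a_{kj}+\delta_{mk}a_{ij}.
\end{equation}
They span a quotient of $\Lambda^2V\otimes\Lambda^2V^*$, which is generated as a $\g$-module by its zero weight space. By the argument of Lemma~\ref{zero}, they kill $M$. Finally, $\xi_i\eta_j$ acts as $a_{ij}^p-\delta_{ij}a_{ii}=0$.
\end{proof}

We say that such a module \emph{has shift} $t$.

\begin{lemma}\label{chain}
For $G=\SL_n$, every interval of a thin $G_1T$-module is either a special digit twisted by a character, or has a shift.
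\end{lemma}

\begin{proof}
For $n=2$ this follows from Proposition~\ref{edgeA}. Let $n\ge3$. We first show that for edges $X_1\to X_2\to X_3$ the two carries are aligned and have the same sign. By Lemma~\ref{jos}, the root vectors act on each edge according to \eqref{act}. Also, each matrix entry of a power of $e_{ij}$ is a single product of entries of $e_{ij}$.

Suppose the carries are aligned and of opposite signs. The corner of the box moves by $p\ep_i$ and by $-p\ep_j$, in some order, and $i\ne j$ as $X_1\ne X_3$. If $p\ep_i$ comes first, choose $z$ in $X_1$ with $z_i=p-1$ and $z_j>0$. Otherwise choose $z$ with $z_j=0$ and $z_i<p-1$. By \eqref{act}, $e_{ij}^p$ maps this weight vector to a non-zero vector of $X_3$. This contradicts $e_{ij}^p=0$.

Suppose the carries are not aligned. Then $X_2$ is a single weight $\mu$, and by symmetry the carries are $p\to0$ and $\ell\to\ell-p$. For some $i,j$, the constituent $X_1$ contains all $\mu+\ep_k-\ep_i$ with $k\ne i$, and $X_3$ contains all $\mu+\ep_j-\ep_k$ with $k\neq j$. Thinness forces $i=j$. But then $e_{ik}$ is non-zero along the whole string from $\mu-(p-1)(\ep_i-\ep_k)$ to $\mu+(p-1)(\ep_i-\ep_k)$. Again this contradicts $e_{ik}^p=0$.

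So along any chain of edges from $X$ to $X'$ the shift is constant and $a$ is monotone. If $X$ or $X'$ has a unique box, it determines the shift of every such chain. Otherwise $X$ and $X'$ are single weights with coordinates congruent to $t$ and $t'$, say. A chain from $a=0$ to $a=\ell$ has shift $t$ and gives $t'=t-1$. A chain from $a=\ell$ to $a=0$ has shift $t+1$ and gives $t'=t+1$. Only one of the two can occur.
\end{proof}

For $n=2$ we make the identifications of the introduction precise. Identifying $V$ with $V^*$ by the symplectic form gives an $\SL_2$-equivariant involution of $\W$ that exchanges $V$ and $V^*$. It is induced by an equivariant involution of $\PP$, which exchanges the two factors of the fibre product and can be scaled to be trivial on $\PP_{p-1}$. We use it to identify $\PP_a$ with $\PP_{\ell-a}$, the $\xi$'s with the $\eta$'s, and the $x$'s with the $\partial$'s.

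\medskip
\noindent{\bf Type $C$.} Now let $\W$ be the Weyl algebra of the symplectic space $V$, graded by parity. Put $\bW=\W/(u^pv^p:u,v\in V)$ and $Z=F\oplus V^{[1]}\subset\bW$. Identify $\g$ with the symmetrized quadratic elements of $\W$. The Veronese ring is defined by quadrics. Hence $\W_{\rm ev}$ is the quotient of $U(\g)$ by the ideal generated by a $G$-module $J\cong\ker(S^2(S^2V)\to S^4V)$.

For $u\in V$, the element $u^2$ is a long root element. It follows that the restricted $\W_{\rm ev}$-modules are exactly the $\bW_{\rm ev}$-modules. The quotient of $\bW$ by $V^{[1]}$ is $\End(W^+\oplus W^-)$, see \cite{SZ}. Lifting matrix units gives $\bW\cong\End(W^+\oplus W^-)\otimes Z$ as graded algebras.

The projective cover $P^+$ of $W^+$ over $\bW_{\rm ev}$ therefore has radical $W^-\otimes V^{[1]}$. Its class in $\Ext^1_{G_1}(W^+,W^-\otimes V^{[1]})$ is $G$-invariant, because $G$ acts on $\bW_{\rm ev}$. Since $\Hom_{G_1}(W^+,W^-)=0$, the five-term exact sequence for $G_1\lhd G$ makes $P^+$ a $G$-module. Then
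$$\PP=\bW\otimes_{\bW_{\rm ev}}P^+=P^+\oplus P^-$$
is a $G$-equivariant $\bW$-module, free over $Z$, with $\bW=\End_Z(\PP)$.

The weights of $J$ have coordinates in $[-2,2]$. So its composition factors are restricted and, by (P), each has the weight $0$. By Lemma~\ref{zero}, a thin $G_1T$-module whose digits are all Weil modules is a $\bW_{\rm ev}$-module.

\begin{defi}\label{sys}
A \emph{system} $N$ consists of a vector space $N_D$ for each digit $D$ and a linear map $E\otimes N_D\to N_{D'}$ for each carry $D\to D'$. Here $E=V^*$ if the carry has sign $-$, and $E=V$ otherwise. The composite of two successive carries must be symmetric in the two factors $E$ if $G=\SL_n$, $n\ge3$, and the carries are aligned and of the same sign. In all other cases it must be zero. In a \emph{$G$-system}, the $N_D$ are $G$-modules and the maps are $G$-homomorphisms.
\end{defi}

Systems are the modules for a finite-dimensional algebra $R$. Define $G$-modules $P_D$ as follows. If $D$ is special, $P_D=D$. If $D=W^\pm$, then $P_D=P^\pm$. If $D=\bS^a$, then $P_D=\PP_a$, except that for $n\ge3$ the module $P_F$ is the fibre product of $\PP_0$ and $\PP_\ell$ over their head $F$. For each carry $D\to D'$, multiplication by $Z$ gives a $G$-homomorphism $E^{[1]}\otimes P_{D'}\to P_D$. (For $P_F$, use its projections onto $\PP_0$ and $\PP_\ell$, and the inclusions of their radicals.) These maps make $P=\bigoplus P_D$ a projective right $R$-module, on which the $w_z$ give a basis in type $A$. Put
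$$M(N)=P\otimes_RN^{[1]}.\qquad\text{As a $T$-module,}\quad M(N)=\bigoplus_DD\otimes N_D^{[1]}.$$

\begin{propo}\label{mor}
The functor $N\mapsto M(N)$ is an equivalence from systems to the $G_1$-modules that are killed by the annihilator of $P$ in $U(\g)$. The same holds for $G$-systems and $G$-modules, and for their $T$-graded versions. The image contains all thin $G$-modules and, in types $A$ and $C$, all thin $G_1T$-modules.
\end{propo}

\begin{proof}
The algebra $B=\End_R(P)$ is Morita equivalent to $R$. Its irreducible modules are the digits, and these remain irreducible and non-isomorphic over $\g$. The space $\Ext^1_B(D,D')$ is spanned by extensions coming from the carries $D\to D'$, which have pairwise distinct $T$-weights. They do not split over $\g$, since they are non-split modules for $\bW_0$ or $\bW_{\rm ev}$ on which these algebras act through root vectors and diagonal operators. So $\Ext^1_B(D,D')$ embeds in $\Ext^1_\g(D,D')$.

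It follows that $U(\g)$ maps onto $B/\rad^2B$, and hence onto $B$. This gives the equivalence. Its inverse $\Hom_{G_1}(P,-)$ is compatible with the actions of $T$ and $G$.

Every module for $\bW_0$ or $\bW_{\rm ev}$ is a quotient of a sum of copies of $P$. The last assertion therefore follows from \eqref{int}, Proposition~\ref{edgeC}, Lemmas~\ref{jos} and~\ref{chain}, and the remark before Definition~\ref{sys}.
\end{proof}

Each $P_D$ embeds in a direct sum of thin $G_1T$-modules. So in types $A$ and $C$ the image of the functor is closed under duality, and its indecomposable injective objects are the $P_D^*$.

\section{Homomorphisms from $V\otimes M$ to $M'$}\label{sec:hom}

Let $G$ be of type $A$ or $C$, and let $N,N'$ be systems. Consider families of linear maps $\psi_\sigma:N_D\to N'_{D'}$, indexed by the steps $\sigma:D\to D'$ (of sign $+$, if there are signs). A step and a carry in succession then have a composite, in which the carry acts on $N$ if it comes first and on $N'$ if it comes second. Let $\Psi(N,N')$ be the space of families for which this composite is zero if the two moves are not aligned, and is unchanged by interchange if they are interchangeable.

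\begin{propo}\label{hom}
There is a natural isomorphism
$$\Theta:\Psi(N,N')\longrightarrow\Hom_{G_1}(V\otimes M(N),M(N')).$$
For $G$-systems, $\Theta(\psi)$ is a $G$-homomorphism if and only if all $\psi_\sigma$ are. The same holds for $V^*$ and the steps of sign $-$.
\end{propo}

\begin{proof}
The statement for $V^*$ is proved in the same way, with $\partial_i$ in place of $x_i$. All constructions below are $G$-equivariant. Write $M=M(N)$ and $M'=M(N')$, and describe a map $V\otimes M\to M'$ by operators $y_v$, $v\in V$, with $y_i=y_{x_i}$.

\smallskip
\noindent{\bf Part 1: modules over the Weyl algebra.} In type $A$, let $M,M'$ be $\bW_0$-modules and suppose $[a_{ij},y_k]=\delta_{jk}y_i$. Commuting $y_j$ with \eqref{J}, for $j\ne m$, gives $y_ia_{km}=y_ka_{im}$. These are defining relations for $\W_1$ as a right $\W_0$-module, as one sees in the associated graded module. So the families $(y_i)$ correspond to homomorphisms $\bW_1\otimes_{\bW_0}M\to M'$.

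By \eqref{mat}, the bimodule $\bW_1$ corresponds under the Morita equivalence to $\bigoplus_{a,b}Z_{a+1-b}$. We claim that this is generated by the steps $a\to a+1$, subject only to the interchange relations. Each monomial of $Z_{a+1-b}$ is represented by a word consisting of one step and some carries. A step standing between two carries can be interchanged with at least one of them. Indeed, the only possible obstruction is the word $\ell\to\ell-p\to\ell-p+1\to0$, and this cannot occur because $\ell$ is even. Hence a word with carries of both signs is zero. In any other word the carries can be permuted, and the step can be moved to any position that keeps the word in $[0,\ell]$. The claim follows.

Thus the families $(y_i)$ correspond to families $\psi_a:N_a\to N'_{a+1}$ satisfying the interchange relations. By \eqref{act}, for $f\in N_a$ and $\sum z_i=a$,
\begin{equation}\label{y}
y_i(w_z\otimes f)=\begin{cases}w_{z+\ep_i}\otimes\psi f&(z_i<p-1),\\ w_{z-(p-1)\ep_i}\otimes(\psi\xi_i)f&(z_i=p-1).\end{cases}
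\end{equation}
Here $\psi\xi_i$ is the step and the carry, composed in whichever order is possible.

In type $C$, let $M,M'$ be $\bW_{\rm ev}$-modules. The right $\W_{\rm ev}$-module $\W_{\rm odd}$ is generated by $V$, with relations whose symbols in $V\otimes S^2V$ are $a\otimes cd-c\otimes ad$, where $a,c,d$ run through a symplectic basis. Choose a basis vector $b\notin\{a,c,d\}$, and a vector $v$ that pairs non-trivially with $b$ only. Commuting $y_v$ with the element of $J$ with symbol $(ab)(cd)-(ad)(cb)$ yields this relation. So the $\g$-maps $V\otimes M\to M'$ correspond to homomorphisms $\bW_{\rm odd}\otimes_{\bW_{\rm ev}}M\to M'$. As $\bW=\End_Z(\PP)$, these correspond to pairs of maps $N_{W^\pm}\to N'_{W^\mp}$ that commute with the carries.

\smallskip
\noindent{\bf Part 2: definition of $\Theta$.} Let $\psi\in\Psi(N,N')$. For a special step $\sigma:D\to D'$, the map $\psi_\sigma$ kills the images of all carries, and its image is killed by all carries. Tensoring it with a fixed non-zero $G$-homomorphism $V\otimes D\to D'$ gives a map from $V\otimes(M/\rad M)$ to the socle of $M'$. We define $\Theta(\psi)$ to be the sum of these maps and of a contribution from the ordinary steps.

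In type $C$ that contribution is given by Part~1. For $\SL_2$, the spaces $N_{\bS^a}$ with $a\equiv c\pmod p$ form a linear system, which describes one block summand of $M$. We apply Part~1 to the classes $c$ for $N$ and $c+1$ for $N'$, and sum over $c$.

For $\SL_n$, $n\ge3$, define linear systems $N^\sharp$ and $N'^\flat$. They agree with $N$ and $N'$ for $0<a<\ell$, and
$$N^\sharp_0=N_F/{\rm im}(\ell-p\to\ell),\qquad N^\sharp_\ell=N_F/{\rm im}(p\to0),$$
$$N'^\flat_0=\ker(\ell\to\ell-p),\qquad N'^\flat_\ell=\ker(0\to p),$$
where the kernels are taken in $N_F'$. Regard a linear system as a system by adding its spaces at $0$ and $\ell$. Since non-aligned carries compose to zero, the diagonal and the sum define morphisms $N\to N^\sharp$ and $N'^\flat\to N'$. The ordinary components of $\psi$ induce a family $N^\sharp\to N'^\flat$ as in Part~1. We take the composite
$$V\otimes M(N)\to V\otimes M(N^\sharp)\to M(N'^\flat)\to M(N').$$
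It is given by \eqref{y}, where on $F\otimes N_F$ one adds the values for $z=0$ and $z=(p-1,\dots,p-1)$. The map $\Theta$ is natural in $N$ and $N'$.

\smallskip
\noindent{\bf Part 3: bijectivity in the basic cases.} Suppose that each of $M,M'$ is a thin $G_1T$-module which is a special digit, or has a shift, or (in type $C$) has only Weil digits. After twisting by characters, it suffices to consider $T$-equivariant maps.

If $M$ is special, Lemma~\ref{small} shows that $\Theta$ is bijective. If $M'$ is special, apply that lemma to the transposed map $V\otimes M'^*\to M^*$. The remaining case in type $C$ is Part~1. For $\SL_2$, the block of $M$ is described by two classes, $c$ and $-2-c$. The factors of $V\otimes M$ lie in the blocks of $c+1$ and $(-2-c)+1$, which are different unless $c=-2-c$. So a non-zero map determines a unique choice of $c$ for which $M'$ has class $c+1$. The shifts then agree, and Part~1 applies.

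Now let $G=\SL_n$, $n\ge3$, and let $M,M'$ have shifts $t,t'$. Only three kinds of step change the shift: $F\to V$ with $F$ occurring as $\bS^\ell$; $V^*\to F$ with $F$ occurring as $\bS^0$; and the special step $V\to V^*$ for $n=3$. If $t=t'$, these do not occur and Part~1 applies. Suppose $s=t-t'\ne0$. Then only these steps occur, and the relations say that each $\psi$ maps the head of $N$ to the socle of $N'$. We show that the analogous statement holds for the $y_m$.

We have $a_{ij}y_m=y_ma_{ij}+\delta_{jm}y_i+s\delta_{ij}y_m$. For distinct $i,j,k$, relation \eqref{J} reads $a_{ij}(a_{kk}+1)=a_{ik}a_{kj}$. Commuting it with $y_i$ and with $y_k$ gives
$$y_ia_{ij}=0,\qquad y_ia_{kj}=(s+1)y_ka_{ij}.$$
Exchanging $i$ and $k$ gives $y_ka_{ij}=(s+1)y_ia_{kj}$. Hence $y_ia_{ij}^2=y_ka_{ij}^2=0$, and
$$y_ka_{ij}a_{ik}=(s+1)y_i(a_{ik}a_{kj}-a_{ij})=0.$$
Therefore $0=[e_{jk},y_ka_{ij}^2]=y_ja_{ij}^2-2y_ka_{ij}a_{ik}=y_ja_{ij}^2$.

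So every $a_{ij}^2$, $i\ne j$, vanishes on $M/\bigcap_m\ker y_m$. The digits of this quotient are thus among $F,V,V^*$, and it is semisimple by \eqref{nosmall}. Applying this to the transposed map shows that the image in $M'$ is semisimple too. By naturality we are reduced to irreducible $M$ and $M'$, with the digit of $M$ among $F,V,V^*$. Lemma~\ref{small}(2) now gives bijectivity.

\smallskip
\noindent{\bf Part 4: the general case.} Both sides of $\Theta$ are left exact in each variable. So it is enough to treat $M=P_D$ and $M'=P_{D'}^*$. These are covered by Part~3, except for $P_F$ and $P_F^*$ when $G=\SL_n$, $n\ge3$.

Let $M'$ be as in Part~3, and consider
$$0\to\rad\PP_\ell\to P_F\to\PP_0\to0.$$
The outer terms are as in Part~3. The head of $P_F$ is attached to $\rad\PP_\ell$ only by the carry $\ell\to\ell-p$. This carry and the following step are aligned but not interchangeable, so they give no relation. Hence every family $\psi$ on $\rad\PP_\ell$ extends by zero to $P_F$. The five lemma shows that $\Theta$ is bijective for $(P_F,M')$. It is therefore bijective for $(M,M')$ with $M$ arbitrary.

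Finally, use the dual sequence for $P_F^*$. The quotient $(\rad\PP_\ell)^*$ is attached to the socle only by the carry $p\to0$, which is not interchangeable with the preceding step. So families with values in the quotient lift, and the five lemma applies again.
\end{proof}

\section{The classification of thin modules}\label{sec:thin}

We first treat the one quadratic condition in Definition~\ref{sys} that is not a vanishing condition.

\begin{lemma}\label{sym}
Let $G=\SL_n$, $n\ge3$. Let $N,N',N''$ be $G$-systems with $M(N')$ thin, and let $y=\Theta(\psi)$ and $y'=\Theta(\psi')$ be $G$-homomorphisms, where $\psi\in\Psi(N,N')$ and $\psi'\in\Psi(N',N'')$. Then $y_j'y_i=y_i'y_j$ for all $i,j$ if and only if $\psi'_{\sigma'}\psi_\sigma=0$ for all non-aligned successive steps $\sigma,\sigma'$.
\end{lemma}

\begin{proof}
By \eqref{y} and Part~2 above, $y_j'y_i$ is a sum of terms involving $\psi$, $\psi'$ and some of the carries $\xi_i,\xi_j$. The terms without carries are exactly those that preserve the weight in the multiplicity space. On $D\otimes f$, with $f\in N_D$ a weight vector, they contribute
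$$\sum_{\sigma,\sigma'}(\sigma_j'\sigma_i-\sigma_i'\sigma_j)\otimes\psi'_{\sigma'}\psi_\sigma f$$
to $y_j'y_i-y_i'y_j$. Here $\sigma_i$ denotes the action of $x_i$ under the map $V\otimes D\to D'$ of the step $\sigma$.

By (P) and thinness, $\psi_\sigma f\ne0$ for at most one $\sigma$. Different $\sigma'$ have different targets. The non-aligned pairs are $\Lambda^j\to\Lambda^{j+1}\to\Lambda^{j+2}$ and $V^*\to F\to V$, and for these the composite is not symmetric. So the condition is necessary.

Conversely, assume the condition. A term containing two successive non-aligned moves vanishes: for two steps by hypothesis, for a step and a carry by the definition of $\Psi$, and for two carries by Definition~\ref{sys}. The remaining terms are paths in $[0,\ell]$, and for $i\ne j$ they have the same first tensor factor in $y_j'y_i$ as in $y_i'y_j$. If there is one carry, its possible positions relative to the two steps are related by interchanges.

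Suppose there are two carries, and the path starts at $a$. If $2p-1\le a<\ell$, we can write the word as $\psi'\xi_j\xi_i\psi$. If $a=\ell$, we can write it as $\psi'\psi\xi_j\xi_i$, since $\ell\ge2p$. If $a=2p-2$, we can write it as $\xi_j\xi_i\psi'\psi$, for the same reason. In each case the two carries are adjacent, so they commute.
\end{proof}

\begin{theo}\label{functor}
Let $G$ be connected reductive. There is a full subcategory $\C$ of $G$-modules, closed under direct sums and subquotients and containing all thin modules, and an exact, fully faithful, linear functor $\Q$ from $\C$ to representations of $\Gamma(G)$, with the following properties.
\begin{enumerate}
\item[\rm(1)] $\Q$ takes each irreducible module in $\C$ to the corresponding vertex, and it induces bijections on submodules.
\item[\rm(2)] A diagram $(S,c)$ with $\bigoplus_{L\in S}L$ thin lies in the image of $\Q$ if and only if it is admissible.
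\end{enumerate}
\end{theo}

\begin{proof}
First let $G$ be simple. Let $\C_0$ consist of the modules with trivial action. Let $\C_{k+1}$ consist of the modules $M(N)$, where $N$ is a $G$-system with all $N_D\in\C_k$. Put $\C=\bigcup\C_k$. If $M(N)$ is thin, so are the $N_D$. By Proposition~\ref{mor} and induction, $\C$ contains all thin modules and has the stated closure properties.

On $\C_0$, let $\Q$ place the underlying vector space at the trivial vertex. For $M=M(N)$, put $\Q(M)_{D\otimes L^{[1]}}=\Q(N_D)_L$, and take the arrows of positive level from the $\Q(N_D)$. Write $N_D=M(N^D)$. By Proposition~\ref{hom}, the map $E\otimes N_D\to N_{D'}$ of a carry $\kappa$ equals $\Theta(\psi^\kappa)$ for a unique family of $G$-homomorphisms $\psi^\kappa\in\Psi(N^D,N^{D'})$. Let $\Q(\psi^\kappa_\sigma)$ give the arrows of level $0$ with carry $\kappa$ and step $\sigma$.

Since $\Theta$ is natural and injective, a family of maps or of submodules is compatible with the carries if and only if it is compatible with the $\psi_\sigma^\kappa$. By induction, $\Q$ is exact and fully faithful and satisfies (1).

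We prove (2) by induction on the number of digits. We may assume that the part of the diagram with first digit $D$ is $\Q(N_D)$, for a thin module $N_D$. Condition (R2) for level $0$ says that the arrows of level $0$ come from $G$-homomorphisms $\psi^\kappa_\sigma$. Condition (R3) for levels $0$ and $1$ says, by naturality and injectivity of $\Theta$, that $\psi^\kappa\in\Psi(N^D,N^{D'})$. Condition (R1) is necessary, because $\Q(M)$ has a filtration whose factors are vertices.

So assume (R1)--(R3). We have $G$-homomorphisms $\Theta(\psi^\kappa)$ for all carries, and we must show that they form a system if and only if (R4) holds at level $0$. There are three kinds of pairs of successive carries.

(i) \emph{The carries are aligned and have opposite signs, or there are no signs.} The composite is a $G$-homomorphism $V\otimes V^*\to\End(N_D)$. By (R1), the family $(N_D)$ has a filtration by submodules such that the carries act as zero on each layer. So the image consists of nilpotent operators. Those of weight $0$ are also diagonal, as $N_D$ is thin, and hence they vanish. By (P), the zero weight space generates $V\otimes V^*$. So the composite is zero.

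(ii) \emph{The carries are not aligned.} By symmetry they are $p\to0$ and $\ell\to\ell-p$. If $\xi_j\xi_i\ne0$ with $i\ne j$, then $\bigoplus_{L\in S}L$ has constituents $\bS^p\otimes p\nu$ and $\bS^{\ell-p}\otimes p(\nu+\ep_i+\ep_j)$. Both contain the weight $p\nu+(p-1)\ep_i+\ep_j$, contrary to thinness. The vectors $x_i\otimes x_j$ with $i\ne j$ generate $V\otimes V$, so the composite is zero.

(iii) \emph{The carries are aligned and have the same sign.} By Lemma~\ref{sym} and its analogue for $V^*$, the composite is symmetric if and only if (R4) holds.

This proves the theorem for simple $G$. For a torus it is trivial. Now let $G=K\times G'$ with $K$ simple, and use induction on the number of factors. Let $M$ be a $G$-module with $M|_K\in\C(K)$. By full faithfulness, the action of $G'$ on $M$ is equivalent to an action of $G'$ on $\Q_K(M)$. Define $\C(G)$ by requiring that each $\Q_K(M)_L$ lie in $\C(G')$, and define $\Q$ by applying $\Q_{G'}$ at every vertex $L$. The resulting functor is exact and fully faithful and satisfies (1).

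If $M$ is thin, then its weight spaces for a maximal torus $T'$ of $G'$ are thin $K$-modules, and each $\Q_K(M)_L$ is a thin $G'$-module. So $M\in\C(G)$, and its diagram is admissible. Conversely, by induction and (R2), an admissible diagram gives thin $G'$-modules at the vertices of $\Gamma(K)$ and $G'$-homomorphisms along its arrows. Each $T'$-weight space of this representation is an admissible diagram for $K$, whose vertices have thin direct sum. It therefore lies in the image of $\Q_K$. This proves (2).
\end{proof}

Theorem~\ref{main} follows at once. So does Corollary~\ref{cr}, since a diagram with just one non-zero scalar is admissible. The image of $\Q$ is closed under direct sums and subquotients, so \eqref{int} gives a slight extension.

\begin{corol}\label{local}
The functor $\Q$ gives a bijection between the isomorphism classes of $G$-modules without repeated composition factors whose intervals are thin, and the equivalence classes of admissible diagrams in which the vertices of each interval have thin direct sum.
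\end{corol}

\section{Orthogonal and symplectic representations}\label{sec:forms}

We now prove Theorem~\ref{class}. Two non-degenerate invariant forms of the same symmetry type on a module differ by a self-adjoint automorphism. As $p\ne2$, this automorphism has a square root which is a polynomial in it. So isomorphic modules are isometric, which gives the statement on conjugacy. An isometry $M(Y,c)\to M(Y,c')$ with $s>0$ preserves the one-dimensional socle and acts as $\pm1$ on each $Y_i$. This gives the criterion for isomorphism.

By Proposition~\ref{reg}, every module in the list gives a regular torus. For the converse, we may assume that $M$ is orthogonal, that its zero weight has multiplicity $2$, and that all other weights have multiplicity $1$. Note that $M\cong M^*$ has the following consequences.
\begin{enumerate}
\item[(A)] A composition factor with a non-zero weight that is conjugate to its negative under the Weyl group is self-dual. This applies to every non-trivial factor with the weight $0$, since such a factor also has a non-zero multiple of a root as a weight.
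\item[(B)] In a self-dual module without repeated factors, duality reverses $\succeq$. So distinct self-dual factors are incomparable.
\end{enumerate}

Observation (B) also proves the remark following Theorem~\ref{class}. There are three possibilities for the zero weight space.

\begin{lemma}
If two non-isomorphic composition factors of $M$ have the weight $0$, then $M$ is as in Theorem~{\rm\ref{class}(4)}.
\end{lemma}

\begin{proof}
By (A) and (B) the two factors are incomparable. So all intervals are thin, and Corollary~\ref{local} applies.
\end{proof}

\begin{lemma}
If the zero weight space lies in a single composition factor $L$, then $M$ is as in Theorem~{\rm\ref{class}(2)}.
\end{lemma}

\begin{proof}
Only one simple factor of $G$ acts non-trivially on $L$, as otherwise a non-zero weight would be repeated. By \cite[Theorem 1.2]{TZ}, $L=L_0^{[k]}$ with $L_0$ in \cite[Table 3]{TZ}. We must show that $L$ is a direct summand.

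If not, then by duality there is an edge $L\to Y$. By (B), $Y$ is not self-dual. By (A), no weight of $Y$ is conjugate to its negative. By the K\"unneth formula, $Y$ and $L$ differ for exactly one simple factor. This is the factor acting on $L$, since otherwise $Y$ would have repeated non-zero weights. So we may assume that $G$ is simple and has irreducible modules that are not self-dual. The table leaves only $\SL_3$ with $L_0=L(\om_1+\om_2)$ and $\SL_4$ with $L_0=L(2\om_2)$, with $p\ge5$ in both cases.

Suppose $k>0$. If $G_1$ acts trivially on $Y$, then it acts trivially on the edge, and we may untwist. Otherwise the edge has no non-zero $G_1$-fixed vector, since the fixed vectors would form a complement to $Y$. Then some root vector moves a vector of weight $0$, so $Y$ has a root as a weight. This is impossible.

So we may assume $k=0$. Then the edge does not split over $G_1$. Hence some $e_\alpha$ maps a vector $v$ of weight $\gamma\in L$ to a non-zero vector $v'$ of weight $\gamma'\in Y$. The weights of $L$ are $0$, the roots and, for $n=4$, the conjugates of $(1,1,-1,-1)$. The weight $\gamma'$ is not among these and is not conjugate to its negative. So up to the Weyl group and the graph automorphism,
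$$\gamma'=(2,-1,-1)\ \text{ or }\ (2,0,-1,-1),\qquad\alpha=\ep_1-\ep_j\ \text{ with }j<n.$$
Put $\beta=\ep_1-\ep_n$. As $\gamma'-\beta$ is a weight of $L$, we have $e_{-\beta}v'=0$. As $\langle\gamma',\beta^\vee\rangle=3\ne0$ in $F$, we get $e_\beta v'\ne0$, and hence $e_\beta v\ne0$. But $\gamma+\beta$ is $(2,0,-2)$, $(2,1,-1,-2)$ or $(2,0,0,-2)$. These are conjugate to their negatives and are not weights of $L$, a contradiction.
\end{proof}

\begin{lemma}
If $M$ has two trivial composition factors, then $M$ is as in Theorem~{\rm\ref{class}(3)}.
\end{lemma}

\begin{proof}
Join two composition factors of $M$ if $\Ext^1$ between them is non-zero. We claim that only factors $\SL_2$ of $G$ act non-trivially on the modules in the connected component of $F$.

Let $Y$ be such a module, and let $Y'=Y\otimes Y_K$ be a neighbour, where $Y_K$ is a non-trivial module for a simple factor $K\ne\SL_2$. The module $Y_K$ is thin and has no zero weight, since $Y$ and $Y'$ have disjoint weights. By Theorem~\ref{main}, it is joined to the trivial vertex in $\Gamma(K)$. So $K=\SL_n$, and $Y_K$ is $(\bS^p\otimes V^{*[1]})^{[k]}$ or its dual. For $n\ge3$ this module is not self-dual, but it shares with its dual the weights $p^k\alpha$, for all roots $\alpha$. Since $Y$ is self-dual, $Y'$ and $Y'^*$ are then distinct factors of $M$ with a common non-zero weight. This contradiction proves the claim.

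The component therefore consists of self-dual modules, and it determines an orthogonal summand $M_1$ of $M$ with thin complement. Split off non-degenerate irreducible submodules of $M_1$ for as long as possible. If nothing remains, we have (3) with $s=0$.

Otherwise, let $M_2$ be what remains. Its irreducible submodules are totally singular, so each occurs twice as a composition factor and is trivial. The zero weight space is non-degenerate, so the socle of $M_2$ is a single singular line $\langle v\rangle$. By (B), the thin module $Y=v^\perp/\langle v\rangle$ is an orthogonal sum of irreducible modules $Y_i$. Each $Y_i$ forms a non-split thin extension with $\langle v\rangle$. By Theorem~\ref{main}, $Y_i=L(2p-2)^{[k_i]}$ for some factor $\SL_2$. Thus $G$ maps into the stabilizer $Y\rtimes\SO(Y)$ of $v$, by a cohomology class $c$ all of whose coordinates are non-zero. Hence $M_2=M(Y,c)$.
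\end{proof}

The three lemmas complete the proof of Theorem~\ref{class}.

\begin{thebibliography}{BOS}

\bibitem[BOS]{BOS} A. A. Baranov, A. A. Osinovskaya and I. D. Suprunenko, Modular representations of the special linear groups with small weight multiplicities, arXiv:1207.7116.

\bibitem[BBL]{BBL} G. Benkart, D. Britten and F. Lemire, Modules with bounded weight multiplicities for simple Lie algebras, Math. Z. 225 (1997), 333--353.

\bibitem[Cl]{Cl} E. Cline, $\Ext^1$ for $\SL_2$, Comm. Algebra 7 (1979), 107--111.

\bibitem[Do]{Do} S. R. Doty, The submodule structure of certain Weyl modules for groups of type $A_n$, J. Algebra 95 (1985), 373--383.

\bibitem[GS1]{GS1} D. Grantcharov and V. Serganova, Category of $\mathfrak{sp}(2n)$-modules with bounded weight multiplicities, arXiv:math/0510058.

\bibitem[GS2]{GS2} D. Grantcharov and V. Serganova, Cuspidal representations of $\mathfrak{sl}(n+1)$, arXiv:0710.2682.

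\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[LST]{LST} A. J. Litterick, D. I. Stewart and A. R. Thomas, Complete reducibility and subgroups of exceptional algebraic groups, arXiv:2209.11310.

\bibitem[MT]{MT} V. Miemietz and W. Turner, Rational representations of ${\rm GL}_2$, arXiv:0809.0982.

\bibitem[Pr]{Pr} A. A. Premet, Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic, Math. USSR-Sb. 61 (1988), 167--183.

\bibitem[Se]{Se} G. M. Seitz, The maximal subgroups of classical algebraic groups, Mem. Amer. Math. Soc. 67 (1987), no.~365.

\bibitem[SZ]{SZ} I. D. Suprunenko and A. E. Zalesski, Representations of dimension $(p^n\pm1)/2$ of the symplectic group of degree $2n$ over a field of characteristic $p$, Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk (1987), no.~6, 9--15.

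\bibitem[TZ]{TZ} D. M. Testerman and A. E. Zalesski, Subgroups of simple algebraic groups containing regular tori, and irreducible representations with multiplicity 1 non-zero weights, arXiv:1403.1387; Transform. Groups 20 (2015), 831--861. Numbering follows the arXiv version.

\bibitem[TZ2]{TZ2} D. M. Testerman and A. E. Zalesski, Almost cyclic regular elements in irreducible representations of simple algebraic groups, arXiv:2203.02900.

\bibitem[Za]{Za} A. E. Zalesski, Irreducible representations of simple Lie algebras with maximum weight multiplicity 2, arXiv:2506.14940.

\end{thebibliography}

\end{document}
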